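\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\vt{\vartheta}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{Cb-bases and nuclearity of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable $C^*$-algebra has a cb-basis if and only if it is
nuclear. Hence, for a countable discrete group $\Gamma$, the algebra
$C_r^*(\Gamma)$ has a cb-basis exactly when $\Gamma$ is amenable. In
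particular $C_r^*(\F_2)$, which has a cb-frame, has no cb-basis. This answers
a question of Liu and Ruan. We also show that a von Neumann algebra is
injective if its predual has a cb-basis.
\end{abstract}

\keywords{cb-basis, cb-frame, completely bounded approximation property,
nuclear $C^*$-algebra, injective von Neumann algebra}

\maketitle

\section{Introduction}

Following Junge, Nielsen, Ruan and Xu \cite{JNRX}, a Schauder basis of an
operator space is called a \emph{cb-basis} if its partial sum projections
$P_m$ satisfy $\sup_m\|P_m\|_{cb}<\infty$. One of their results is that such
a basis exists in every separable nuclear $C^*$-algebra.

Liu and Ruan \cite{LR} introduced the weaker notion of a \emph{cb-frame}. This
is an expansion $x=\sum_n f_n(x)x_n$ whose partial sum maps are uniformly
completely bounded but need not be projections. They built one for
$C_r^*(\F_2)$, and proved that a separable operator space has one exactly when
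it has the completely bounded approximation property (CBAP). They left open
whether the CBAP gives a cb-basis for separable $C^*$-algebras, and in
particular for $C_r^*(\Gamma)$ with $\Gamma$ weakly amenable.

For general operator spaces the answer is negative. One example is Szarek's
space \cite{Sz} with its minimal structure, and Guillot and Cutrona \cite{GC}
recently constructed a Hilbertian one. On the other hand, Junge and Ruan
\cite{JR} proved that $L_p(VN(\F_2))$ has a cb-basis for $1<p<\infty$. We
settle the question for all separable $C^*$-algebras.

\begin{theorem}\label{main}
For a separable $C^*$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has a cb-basis;
\item[(ii)] there is a net of finite-rank projections on $A$, bounded in
cb-norm, which converges pointwise to the identity;
\item[(iii)] $A$ is completely isomorphic to a completely complemented
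subspace of a $C^*$-algebra with a cb-basis;
\item[(iv)] $A$ is nuclear.
\end{enumerate}
\end{theorem}

The implication (iv)$\Rightarrow$(i) is from \cite{JNRX}, and the converse
implications are the subject of this paper. Nuclearity was known to follow
when $A$ is exhausted by subspaces uniformly completely isomorphic to
finite-dimensional $C^*$-algebras \cite{ER1}. The ranges in (ii) have no such
structure a priori. For instance, Haagerup and Pisier \cite{HP} showed that
the span of $n$ free generators is $2$-completely complemented in
$C_r^*(\F_n)$, although its identity factors through a nuclear algebra only
with constant of order $\sqrt n$.

In Section 2 we state an obstruction of a different kind. Roughly, the range
of a finite-rank projection of cb-norm $C$ cannot carry a complemented
product of $400C^2$ families, each of which is far from injective. In Section
3 we prove the main step: from one such product we obtain another in the same
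range, with one factor $\alpha$ replaced by $\alpha\alpha^*\alpha$. Repeating
this contradicts finite dimensionality. In Section 4 we deduce Theorem
\ref{main} and its consequences for preduals and groups.

Several tools come from earlier work. We detect non-injectivity by Haagerup's
criterion \cite{Ha}. The norms $N_\vt$ of Section 3 are the interpolation
norms with which Pisier \cite{Pi2} studied completely bounded projections onto
subalgebras. Lemma \ref{insert} is modelled on estimates for radial Schur
multipliers on trees \cite{HSS}. Lemma \ref{scale} is a form of operator
scaling \cite{Gu}, the factorization in Lemma \ref{factor} is the cross
approximation formula of \cite{OT}, and our use of imaginary powers is in the
spirit of \cite{SBT}.

\section{Finite-rank projections on finite von Neumann algebras}

In this section and the next, $M$ is a von Neumann algebra with a faithful
normal tracial state $\tau$. We also write $\tau$ for $\tau\otimes\mathrm{Tr}$.
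For rectangular matrices over $M$, we denote the $L_p$-norm by $\|\cdot\|_p$
and put $\la X,Y\ra=\tau(Y^*X)$. Maps on $M$ are applied entrywise.

An \emph{array} of length $r$ is a family $z=(z_w)$ of matrices of one size
over $M$ (or $L_1(M)$), indexed by a product $I_1\times\dots\times I_r$ of
finite sets. For $0\le j\le r$, let $z^{(j)}=[z_{uv}]$ be the block matrix with
rows $u\in I_1\times\dots\times I_j$ and columns
$v\in I_{j+1}\times\dots\times I_r$. Put
\[
|z|_j=\|z^{(j)}\|,\qquad |y|_j^*=\|y^{(j)}\|_1,\qquad
\la z,y\ra=\sum_w\la z_w,y_w\ra .
\]
The norms $|\cdot|_j$ and $|\cdot|_j^*$ are dual to each other.

A \emph{step} is an array $\alpha=(\alpha(a))_{a\in I}$ of length one. We omit
the summation index $a$, and write $\|\alpha\|_2^2=\la\alpha,\alpha\ra$ and
\[
\row(\alpha)=\Big\|\sum\alpha\alpha^*\Big\|^{\frac12},\quad
\col(\alpha)=\Big\|\sum\alpha^*\alpha\Big\|^{\frac12},\quad
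g(\alpha)=\Big\|\sum\alpha\otimes\bar\alpha\Big\|_{\min}^{\frac12}.
\]
Thus $\row=|\cdot|_0$ and $\col=|\cdot|_1$, while $g$ is the norm of the
minimal tensor product with $OH$ \cite{Pi1}. Each of these norms $\nu$
satisfies $\nu(c\alpha d)\le\|c\|\nu(\alpha)\|d\|$ and
$\nu(T\alpha)\le\|T\|_{cb}\,\nu(\alpha)$. Also $g(\alpha^*)=g(\alpha)$.

For an array $z$, let $z^{[j]}$ be the step $a\mapsto[z_{uav}]_{u,v}$ indexed
by $I_j$, and put $g_j(z)=g(z^{[j]})$. Steps of matching sizes have a product
$\alpha_1\cdots\alpha_r$, the array with entries
$\alpha_1(a_1)\cdots\alpha_r(a_r)$. It satisfies
\begin{equation}\label{prod}
\begin{split}
|\alpha_1\cdots\alpha_r|_j&\le\prod_{l\le j}\col(\alpha_l)\prod_{l>j}\row(\alpha_l),\\
g_j(\alpha_1\cdots\alpha_r)&\le g(\alpha_j)\prod_{l<j}\col(\alpha_l)\prod_{l>j}\row(\alpha_l).
\end{split}
\end{equation}
If $\alpha\beta$ is regarded as a single step, then
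$g(\alpha\beta)\le g(\alpha)g(\beta)$.

Let $Z\subset M$ be a subspace and $\delta>0$. We call $h\in\R^r$
\emph{$\delta$-admissible for $Z$} if there are arrays $z$ over $Z$ and $y$
over $L_1(M)$ such that
\begin{equation}\label{adm}
|z|_j\le1,\quad |y|_j^*\le1\quad(0\le j\le r),\qquad
g_j(z)\le e^{-h_j}\quad(1\le j\le r),
\end{equation}
and $|\la z,y\ra|\ge\delta$. This property is preserved when $\delta$ or any
$h_j$ is decreased. Our main technical result is the following.

\begin{theorem}\label{tech}
Let $C\ge1$, $r=\lceil400C^2\rceil$ and $\delta>0$. There is a number
$h^\circ=h^\circ(C,\delta)$ such that $(h^\circ,\dots,h^\circ)\in\R^r$ is not
$\delta$-admissible for the range of any normal finite-rank projection
$P\colon M\to M$ with $\|P\|_{cb}\le C$.
\end{theorem}

The theorem follows from the next two statements. The first is proved in
Section 3.

\begin{proposition}\label{grow}
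Let $C,r,P$ be as in Theorem \ref{tech}. There is $\delta_0(C)>0$, and for
each $0<\delta\le\delta_0(C)$ a number $\ell=\ell(C,\delta)\ge0$, with the
following property. If $h$ is $\delta$-admissible for $P(M)$, then for some
$j$ every $r$-tuple obtained from
\[
(h_1-\ell,\ \dots,\ h_j-\ell,\ h_j-\ell,\ h_j-\ell,\ \dots,\ h_r-\ell)\in\R^{r+2}
\]
by twice replacing two adjacent entries by their sum is $\delta$-admissible
for $P(M)$.
\end{proposition}

\begin{lemma}\label{bounded}
If $\dim Z<\infty$, the entries of the $\delta$-admissible tuples for $Z$ are
bounded above.
\end{lemma}

\begin{proof}
Since $M_n(OH)=(M_n(R),M_n(C))_{1/2}$, where $R$ and $C$ here denote the row
and column spaces \cite{Pi1}, steps of scalar matrices satisfy
$|\la\alpha,\gamma\ra|\le g(\alpha)(|\gamma|_0^*|\gamma|_1^*)^{1/2}$.
Let $(\zeta_m,f_m)$ be a basis of $Z$ with its coordinate functionals, and let
$z,y$ satisfy \eqref{adm}. Put $\alpha_m=f_m(z^{[j]})$, and obtain $\gamma_m$
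by applying $\tau(\zeta_m^*\,\cdot)$ entrywise to $y^{[j]}$. Then
$g(\alpha_m)\le\|f_m\|e^{-h_j}$ and
$|\gamma_m|_0^*,|\gamma_m|_1^*\le\|\zeta_m\|$. Hence
\[
\delta\le|\la z,y\ra|=\Big|\sum_m\la\alpha_m,\gamma_m\ra\Big|
\le e^{-h_j}\sum_m\|f_m\|\|\zeta_m\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
We may assume $\delta\le\delta_0(C)$. Put $h^\circ=2r\ell+1$, and suppose that
$(t,\dots,t)$ is $\delta$-admissible for some $t\ge h^\circ$. We claim that for
$0\le s\le r$ there is a $\delta$-admissible tuple whose entries are all at
least $t-s\ell$, and of which at least $s$ are \emph{large}, that is, at least
$2(t-s\ell)$.

To pass from $s$ to $s+1$, apply Proposition \ref{grow}. Large entries stay
large, and a sum of two entries is large. If the tripled entry is not large,
add its three copies. If it is large, add two of its copies, and then add an
entry which is not large (any entry, if all are large) to a neighbour. This
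proves the claim.

For $s=r$ all entries are at least $2(t-r\ell)\ge t+1$. So $t$ can be made
arbitrarily large, which contradicts Lemma \ref{bounded}.
\end{proof}

We shall also need to remove weights from \eqref{adm}.

\begin{lemma}\label{weights}
Let $z$ be an array over $Z$, let $|\la z,y\ra|\ge\delta$, and let
$\mu_0,\dots,\mu_r>0$. If $|z|_j\le\mu_j$, $|y|_j^*\le1/\mu_j$ and
$g_j(z)\le e^{-h_j}\sqrt{\mu_{j-1}\mu_j}$ for all $j$, then $h$ is
$2^{-r}\delta$-admissible for $Z$.
\end{lemma}

\begin{proof}
The step $\epsilon=(e_{1c})_{c\le k}$ of scalar $1\times k$ matrices has
$\row(\epsilon)=k^{1/2}$, $\col(\epsilon)=1$ and $g(\epsilon)=k^{1/4}$. The
step $\epsilon'=\epsilon/k$ has $|\epsilon'|_0^*=k^{-1/2}$, $|\epsilon'|_1^*=1$
and $\la\epsilon,\epsilon'\ra=1$. Replace $I_j$ by $I_j\times\{1,\dots,k\}$ and
$(z,y)$ by $(z\otimes\epsilon,y\otimes\epsilon')$. All our norms are
multiplicative under this operation. So the hypotheses persist with
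$\mu_0,\dots,\mu_{j-1}$ multiplied by $k^{1/2}$. Using the transpose of
$\epsilon$ multiplies $\mu_j,\dots,\mu_r$ instead. We can therefore arrange
that $1/2\le\mu_j/\mu_{j-1}\le2$ for all $j$. Now divide $z$ by $\max\mu_j$ and
multiply $y$ by $\min\mu_j$.
\end{proof}

\section{Longer products in the range of a projection}

We now prove Proposition \ref{grow}. Fix $C,r,P$, and put $\eta=1/(2r^2)$. Let
$v_j=(1,\dots,1,0,\dots,0)$ have $j$ ones, and let $\theta\in\R^r$ be the mean
of $v_0,\dots,v_r$, so that $\theta_j=1-j/(r+1)$. We use a constant $q>1$ with
$q^r\le1+\eta$. It depends only on $C$ and will be fixed in Lemma \ref{scale}.

A \emph{density} is a positive matrix over $M$ of trace one. For a step
$\alpha$ and $0<\vt<1$, put $\Phi_\alpha(x)=\sum\alpha x\alpha^*$ and
\[
N_\vt(\alpha)^2=\sup\tau\big(\rho^{1-\vt}\Phi_\alpha(\sigma^\vt)\big)
=\sup\big\|\rho^{(1-\vt)/2}\alpha\,\sigma^{\vt/2}\big\|_2^2,
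\]
where $\rho$ and $\sigma$ range over densities. We use four facts.
\begin{enumerate}
\item[(N1)] $N_\vt$ is a norm, and
$\|c\alpha d\|_2\le N_\vt(\alpha)\|c\|_{2/(1-\vt)}\|d\|_{2/\vt}$ by polar
decomposition. Hence $N_\vt(c\alpha d)\le\|c\|N_\vt(\alpha)\|d\|$. By
Cauchy--Schwarz, $x\mapsto\sum\alpha x\gamma^*$ has norm at most
$N_\vt(\alpha)N_\vt(\gamma)$ on $L_{1/\vt}$.
\item[(N2)] If $\alpha_s$ is bounded and analytic on the strip
$0\le\operatorname{Re}s\le1$, with $\row(\alpha_{it})\le1$ and
$\col(\alpha_{1+it})\le1$ for real $t$, then $N_\vt(\alpha_\vt)\le1$. This is
the three lines theorem for $\rho^{(1-s)/2}\alpha_s\sigma^{s/2}$. In
particular $N_\vt\le\row^{1-\vt}\col^\vt$.
\item[(N3)] $\tau(\rho^{1-\vt}\Phi_\alpha(\sigma^\vt))$ is jointly concave in
$\rho,\sigma\ge0$ (Lieb's concavity theorem; see \cite{Ko}).
\item[(N4)] For $1<p<\infty$ the spaces $L_p$ are uniformly convex, with a
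modulus depending only on $p$ \cite{PX}. For $\rho,\sigma\ge0$ and $0<s<1$ we
have $\|\rho^s-\sigma^s\|_{1/s}\le\|\rho-\sigma\|_1^s$ (see \cite{Ri}).
\end{enumerate}

A \emph{Markov step} $(x;\sigma,\sigma')$ consists of a step $x$ and positive
invertible matrices $\sigma,\sigma'$ over $M$, with spectra in $q^\Z$, such
that $\sum xx^*\le\sigma$ and $\sum x^*x\le\sigma'$. For complex $s$ put
\[
x[s]=\sigma^{-(1-s)/2}\,x\,\sigma'^{-s/2}.
\]
Then $\row(x[it])\le1$ and $\col(x[1+it])\le1$, so $N_\vt(x[\vt])\le1$. The
triple $(x^*;\sigma',\sigma)$ is also a Markov step, and $x^*[it]=x[1+it]^*$.

Let $E_kx$ be the mean over $t$ of the periodic function
$q^{-ikt}\sigma^{it}x\sigma'^{-it}$. Then $x=\sum_{k\in\Z}E_kx$ is a finite
sum. Each $E_kx$ is a Markov step for $\sigma,\sigma'$, which we call
\emph{homogeneous of degree $k$}. We have
\begin{equation}\label{homog}
(E_kx)[s]=q^{ks/2}(E_kx)[0],\qquad
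\nu((E_kx)[s])\le\nu(x[s])\quad(\nu=\row,\col,g).
\end{equation}

A \emph{chain} is a sequence of Markov steps $(b_j;\rho_{j-1},\rho_j)$,
$1\le j\le r$, with $\tau(\rho_j)\le1+\eta$ for $0\le j\le r$. It is
\emph{full} if $\|b_j\|_2^2\ge1-\eta$ for all $j$. For $s\in\mathbb C^r$ it
defines the array
\[
Y(s)=\rho_0^{(1-s_1)/2}\,b_1\,\rho_1^{(s_1-s_2-1)/2}\,b_2\cdots
\rho_{r-1}^{(s_{r-1}-s_r-1)/2}\,b_r\,\rho_r^{s_r/2}.
\]
If $\operatorname{Re}s=v_j$, then comparing exponents gives
\begin{equation}\label{vertex}
Y(\bar s)=b_1[s_1]\cdots b_j[s_j]\,\rho_j\,b_{j+1}[s_{j+1}]\cdots b_r[s_r],
\qquad |Y(\bar s)|_j^*\le1+\eta .
\end{equation}
If each $b_j$ is homogeneous of degree $k_j$, then
$Y(s)=q^{-k\cdot s/2}Y(0)$. We use the same notation for chains of length
$r+2$.

Our first lemma is a converse to the Schur test.

\begin{lemma}\label{schur}
If $N_\vt(\alpha)^2<1/q$, there are Markov steps $x_m$ and projections
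$e_m,e_m'$, tending strongly to $1$, with $x_m[\vt]=e_m\alpha e_m'$.
\end{lemma}

\begin{proof}
On the set $1\le\sigma,\sigma'\le m$ consider
\[
J(\sigma,\sigma')=\tau\big(\sigma^{1-\vt}\Phi_\alpha(\sigma'^\vt)\big)
-q^{-1}\big((1-\vt)\tau(\sigma)+\vt\tau(\sigma')\big).
\]
This function is concave and $L_2$-continuous, and the set is weakly compact
in $L_2$. So $J$ has a maximizer $(\sigma,\sigma')$. Since
\[
J(1,1)\le J(\sigma,\sigma')\le
-(q^{-1}-N_\vt(\alpha)^2)\big((1-\vt)\tau(\sigma)+\vt\tau(\sigma')\big),
\]
the traces of $\sigma$ and $\sigma'$ are bounded independently of $m$. Their
spectral projections $e,e'$ for $[1,m/2]$ therefore tend strongly to $1$.

For $c=ece\ge0$ and small $t>0$, we may replace $\sigma^{1-\vt}$ by
$\sigma^{1-\vt}+tc$ without leaving the set. Differentiating at $t=0$, and
doing the same for $\sigma'^\vt$, gives
\[
e\,\Phi_\alpha(\sigma'^\vt)\,e\le q^{-1}\sigma^\vt,\qquad
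e'\,\Phi_{\alpha^*}(\sigma^{1-\vt})\,e'\le q^{-1}\sigma'^{1-\vt}.
\]
Round the spectra of $\sigma,\sigma'$ up to $q^\Z$, obtaining
$\tilde\sigma,\tilde\sigma'$. These inequalities show that
$x_m=\tilde\sigma^{(1-\vt)/2}e\alpha e'\tilde\sigma'^{\vt/2}$ is a Markov step
for $\tilde\sigma,\tilde\sigma'$.
\end{proof}

\begin{lemma}\label{lines}
Let $f$ be a finite linear combination of the functions $q^{k\cdot s/2}$,
$k\in\Z^r$. There are $t^0,\dots,t^r\in\R^r$ such that $t^j$ and $t^r$ have
the same first $j$ coordinates and
\[
|f(\theta)|^{r+1}\le\prod_{j=0}^r|f(v_j+it^j)|.
\]
\end{lemma}

\begin{proof}
Let $\theta^j$ be the mean of $v_j,\dots,v_r$, and put $s^0=\theta$. Given
$s^j$ with real part $\theta^j$, apply the three lines theorem on the complex
line through $s^j$ with direction $\theta^{j+1}-v_j$. The suprema are attained,
by periodicity. We obtain $t^j$, and a point $s^{j+1}$ with real part
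$\theta^{j+1}$, such that
\[
|f(s^j)|^{r+1-j}\le|f(v_j+it^j)|\,|f(s^{j+1})|^{r-j}.
\]
The direction has zeros in its first $j$ coordinates, so $t^j$ and
$\operatorname{Im}s^{j+1}$ agree with $\operatorname{Im}s^j$ there. Finally put
$t^r=\operatorname{Im}s^r$.
\end{proof}

Applying Lemma \ref{lines} to $\la z,Y(\bar s)\ra$ and using \eqref{vertex}, we
get, for every array $z$ and every chain,
\begin{equation}\label{mean}
|\la z,Y(\theta)\ra|\le2\prod_{j=0}^r|z|_j^{1/(r+1)}.
\end{equation}
Next let $T\colon M\to M$ be normal and completely bounded. If $y=Y(\theta)$,
or if $|y|_j^*\le1$ for all $j$, then
\begin{equation}\label{holder}
|\la T(\alpha_1\cdots\alpha_r),y\ra|\le4\|T\|_{cb}\prod_{j=1}^rN_{\theta_j}(\alpha_j).
\end{equation}
Indeed, normalize so that $N_{\theta_j}(\alpha_j)=1/q$, and approximate
$\alpha_j$ by $x_j[\theta_j]$ as in Lemma \ref{schur}. Then apply Lemma
\ref{lines} to the pairing of $T(x_1[s_1]\cdots x_r[s_r])$ with $Y(\bar s)$ or
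with $y$.

\begin{lemma}\label{scale}
There are $q>1$ and $0<t<1$, depending only on $r$, such that whenever
$N_{\theta_j}(\alpha_j)=1$ for $1\le j\le r$, one of the following holds.
\begin{enumerate}
\item[(i)] There are self-adjoint contractions $H_j$, with $H_0=H_r=0$, such
that $\prod_jN_{\theta_j}(e^{-tH_{j-1}}\alpha_je^{tH_j})\le1-t^2$.
\item[(ii)] There is a full chain with
$|\la\alpha_1\cdots\alpha_r,Y(\theta)\ra-1|\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ be small and $q=1+\varepsilon$. We write $o(1)$ for
quantities which tend to $0$ with $\varepsilon$ at a rate depending only on
$r$. Let $S_j$ be the set of pairs of densities $(\sigma,\sigma')$ with
$\tau(\sigma^{1-\theta_j}\Phi_{\alpha_j}(\sigma'^{\theta_j}))\ge1-\varepsilon$.
It is nonempty, and convex by (N3). By uniform convexity there is a positive
$\omega=o(1)$ such that, on $S_j$,
\begin{equation}\label{eigen}
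\|\Phi_{\alpha_j}(\sigma'^{\theta_j})-\sigma^{\theta_j}\|_{1/\theta_j}\le\omega,
\qquad
\|\Phi_{\alpha_j^*}(\sigma^{1-\theta_j})-\sigma'^{1-\theta_j}\|_{1/(1-\theta_j)}\le\omega.
\end{equation}

\emph{Case 1: $\sum_{j<r}\|\sigma_j'-\sigma_{j+1}\|_1\ge4r\omega$ for all
choices $(\sigma_j,\sigma_j')\in S_j$.} By the Hahn--Banach theorem there are
$H_j$ as in (i) such that the numbers
\[
m_j=\sup_{(\sigma,\sigma')\in S_j}\big(\tau(H_j\sigma')-\tau(H_{j-1}\sigma)\big)
\]
satisfy $\sum m_j\le-4r\omega$. For densities $\sigma,\sigma'$, expand
\[
\big\|\sigma^{(1-\theta_j)/2}e^{-tH_{j-1}}\alpha_je^{tH_j}\sigma'^{\theta_j/2}\big\|_2^2
\]
in $t$. By (N1) the remainder after the linear term is $O(t^2)$, with an
absolute constant. On $S_j$, \eqref{eigen} bounds the expression by
$1+2t(m_j+2\omega)+O(t^2)$. Off $S_j$ it is at most
$1-\varepsilon+4t+O(t^2)$, and this obeys the same bound when
$t\le\varepsilon/8$, because $m_j\ge-2$. So the square of the product in (i) is
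at most $\exp(-4r\omega t+O(rt^2))$. Thus (i) holds for a small $t$ depending
only on $r$ and $\varepsilon$.

\emph{Case 2: there are $(\sigma_j,\sigma_j')\in S_j$ with
$\|\sigma_j'-\sigma_{j+1}\|_1=o(1)$ for all $j<r$.} Put
$b_j=\sigma_j^{(1-\theta_j)/2}\alpha_j\sigma_j'^{\theta_j/2}$. Then
$1-\varepsilon\le\|b_j\|_2^2\le1$. By \eqref{eigen}, $\sum b_jb_j^*$ and
$\sum b_j^*b_j$ are within $o(1)$ of $\sigma_j$ and $\sigma_j'$ in $L_1$.

Let $B=\sum b_j^*b_j$ and $B'=\sum b_{j+1}b_{j+1}^*$; for $j=0$ or $r$, let
both equal the one which is defined. Obtain $\rho_j$ from $B+|B-B'|$ by adding
a positive scalar of trace $\varepsilon$ and rounding the spectrum up to
$q^\Z$. Then $\rho_j\ge B,B'$, and $\rho_j$ is within $o(1)$ of $\sigma_j'$ and
$\sigma_{j+1}$ in $L_1$. For small $\varepsilon$ we have a full chain.

Put $\gamma_j=b_j[\theta_j]$ and $\Psi_j(x)=\sum\alpha_jx\gamma_j^*$. By (N1)
and (N2), $\Psi_j$ is a contraction on $L_{1/\theta_j}$. By (N1) and (N4),
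\[
\tau\big(\rho_{j-1}^{1-\theta_j}\Psi_j(\rho_j^{\theta_j})\big)
=\big\la\rho_{j-1}^{(1-\theta_j)/2}\alpha_j\rho_j^{\theta_j/2},b_j\big\ra
=\|b_j\|_2^2+o(1)=1+o(1).
\]
Uniform convexity now gives
$\Psi_j(\rho_j^{\theta_j})=\rho_{j-1}^{\theta_j}+o(1)$ in $L_{1/\theta_j}$.
Since
$Y(\theta)=\rho_0^{1-\theta_1}\gamma_1\rho_1^{\theta_1-\theta_2}\gamma_2\cdots
\gamma_r\rho_r^{\theta_r}$, we have
\[
\la\alpha_1\cdots\alpha_r,Y(\theta)\ra
=\tau\Big(\Psi_1\big(\cdots\Psi_r(\rho_r^{\theta_r})\,
\rho_{r-1}^{\theta_{r-1}-\theta_r}\cdots\big)\rho_0^{1-\theta_1}\Big).
\]
Evaluating from the inside with H\"older's inequality, we find that this is
$\tau(\rho_0)+o(1)=1+o(1)$. So (ii) holds once $\varepsilon$ is small enough,
depending only on $r$.
\end{proof}

From now on $0<\delta\le1/2$, and $h$ is $\delta$-admissible for $P(M)$, with
arrays $z,y$ as in \eqref{adm}. The letter $\Delta$ denotes constants of the
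form $\delta^{-c}$, where $c>0$ depends only on $C$ and may change from line to
line. The next lemma raises the pairing from $\delta$ to $3/4$. It is the only
place where we use $P^2=P$.

\begin{lemma}\label{factor}
There are Markov steps $x_1,\dots,x_r$ and a full chain such that
\[
\row(x_j[\theta_j]),\ \col(x_j[\theta_j])\le\Delta,\qquad
g(x_j[\theta_j])\le\Delta e^{-h_j},
\]
and $|\la P(x_1[\theta_1]\cdots x_r[\theta_r]),Y(\theta)\ra|\ge3/4$.
\end{lemma}

\begin{proof}
We first approximate $z$ by a product. Define $\kappa_1,\dots,\kappa_{r-1}$
successively by
\[
\kappa_j^{1/(r+1)}=\kappa_1\cdots\kappa_{j-1}\,\frac{\eta\delta}{rC}.
\]
Then $1\le1/\kappa_j\le\Delta$. Let $Z_j=z^{(j)}$, and let $p_j$ be the
spectral projection of $Z_jZ_j^*$ for $[\kappa_j^2,\infty)$. Put
\[
\beta_j=z^{[j]}\,Z_j^*(Z_jZ_j^*)^{-1}p_j\quad(j<r),\qquad\beta_r=z^{[r]}.
\]
For $j<r$ we have $\row(\beta_j),\col(\beta_j)\le1/\kappa_j$ and
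$g(\beta_j)\le e^{-h_j}/\kappa_j$. The same bounds hold for $\beta_r$ with
$\kappa_r=1$.

Since $\beta_j^{(1)}=p_j$ for $j<r$, induction gives
$(\beta_1\cdots\beta_j)^{(j)}=p_1\cdots p_j$, where each $p_l$ is tensored with
the identity on the remaining indices. Thus $z'=\beta_1\cdots\beta_r$ satisfies
\[
z-z'=\sum_{j<r}d_j,\qquad d_j^{(r)}=p_1\cdots p_{j-1}(1-p_j)z^{(r)}.
\]

The matrix $(1-p_j)Z_j$ has norm at most $\kappa_j$. It arises from $Z_j$ by
multiplying by a projection on the left, and also by multiplying by a
projection on the right. So the corresponding array has $|\cdot|_l\le1$ both
for $l\ge j$ and for $l\le j$. Now $d_j$ is the product of
$\beta_1\cdots\beta_{j-1}$ with this array, whose first $j-1$ indices are
regarded as row indices. Hence
\[
|d_j|_j\le\kappa_j,\qquad |d_j|_l\le(\kappa_1\cdots\kappa_{j-1})^{-1}
\quad(0\le l\le r).
\]
The first bound gives $|\la z',y\ra|\ge\delta/2$. Since $Pz=z$, we have
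$Pz'-z'=(1-P)\sum d_j$. So \eqref{mean} gives, for every chain,
\begin{equation}\label{almost}
|\la Pz'-z',Y(\theta)\ra|\le4\eta\delta .
\end{equation}

We now apply Lemma \ref{scale} repeatedly to the normalized steps
$\beta_j/N_{\theta_j}(\beta_j)$. Each time (i) holds, replace $\beta_j$ by
$e^{-tH_{j-1}}\beta_je^{tH_j}$. This does not change $z'$, and it multiplies
$\lambda=\prod_jN_{\theta_j}(\beta_j)$ by at most $1-t^2$. Initially
$\lambda\le\Delta$ by (N2), and always $\lambda\ge\delta/8$ by \eqref{holder}.
So (ii) holds after $O(\log(1/\delta))$ rounds.

At that point we still have $\row(\beta_j),\col(\beta_j)\le\Delta$ and
$g(\beta_j)\le\Delta e^{-h_j}$. Since $\lambda\ge\delta/8$ and every factor of
$\lambda$ is at most $\Delta$, every factor is at least $1/\Delta$. Thus the
normalized steps $\alpha_j$ obey bounds of the same form, and
$z'=\lambda\alpha_1\cdots\alpha_r$. By (ii) and \eqref{almost},
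\[
|\la P(\alpha_1\cdots\alpha_r),Y(\theta)\ra-1|\le33\eta .
\]
Finally apply Lemma \ref{schur} to each $\alpha_j/q$, and use $q^r\le1+\eta$
and the normality of $P$.
\end{proof}

Next we enlarge the index sets, so that $x_j$ and $b_j$ have nearly the same
degree at each index. For integers $K,D\ge1$ and $n\in\Z$, put
\begin{equation}\label{label}
\tilde b_j(a,n)=K^{-1/2}\sum_{k=n}^{n+K-1}E_kb_j(a),\qquad
\tilde x_j(a,n)=1_{\{|n|\le D\}}K^{-1/2}\sum_{k=n}^{n+K-1}E_kx_j(a).
\end{equation}
Only finitely many labels $n$ occur. We have
\[
\sum\tilde b_j\tilde b_j^*=\sum_{k,k'}\Big(1-\frac{|k-k'|}K\Big)_+
\sum(E_kb_j)(E_{k'}b_j)^*,
\]
which is a Fej\'er mean of $\rho_{j-1}^{it}(\sum b_jb_j^*)\rho_{j-1}^{-it}$.
The other sums are treated in the same way. So the $\tilde x_j$ are Markov
steps and the $\tilde b_j$ form a full chain, with the same positive matrices
as before. Let $\tilde Y$ belong to this chain, and put
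\[
\tilde f(s)=\la P(\tilde x_1[s_1]\cdots\tilde x_r[s_r]),\tilde Y(\bar s)\ra .
\]

\begin{lemma}\label{fejer}
We can choose $K$ depending only on $C$, and $D=O(\log(1/\delta))$ with a
constant depending only on $C$, so that $|\tilde f(\theta)|\ge1/2$.
\end{lemma}

\begin{proof}
Let $f$ be defined like $\tilde f$, but from the $x_j$ and $b_j$. By
\eqref{vertex} and the three lines theorem, $|f(s)|\le2C$ whenever
$\operatorname{Re}s$ lies in the simplex with vertices $v_j$. Since $\theta$ is
an interior point, Cauchy's estimates show that $t\mapsto f(\theta+it)$ is
Lipschitz, with a constant depending only on $C$. If the cutoff $|n|\le D$ is
omitted, then $\tilde f(\theta)$ is the Fej\'er mean of order $K$ of this
periodic function at $t=0$. Choose $K$ so that this mean is within $1/8$ of
$f(\theta)$.

The cutoff removes from $\tilde x_j[\theta_j]$ at most $K$ copies of each
$K^{-1/2}(E_kx_j)[\theta_j]$, and only for $|k|>D-K$. By \eqref{homog}, the
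step $(E_kx_j)[\theta_j]$ has $\row,\col\le\Delta$. It also has
$\col\le q^{-k(1-\theta_j)/2}$ and $\row\le q^{k\theta_j/2}$. So (N2) gives
\[
N_{\theta_j}\big((E_kx_j)[\theta_j]\big)\le\Delta\,q^{-|k|\theta_j(1-\theta_j)/2}.
\]
Apply \eqref{holder} to one factor at a time. For a suitable
$D=O(\log(1/\delta))$, the cutoff changes $\tilde f(\theta)$ by at most $1/8$.
\end{proof}

We come to the central estimate. Take $t^0,\dots,t^r$ from Lemma \ref{lines}
for $\tilde f$, and put $u_l=\tilde x_l[1+it_l^r]$. For $0\le j<r$ define the
contractions
\[
A_j=(u_1\cdots u_j)^{(j)},\qquad
B_j=\big(\tilde x_{j+1}[it^j_{j+1}]\cdots\tilde x_r[it^j_r]\big)^{(0)},\qquad
U_j=u_{j+1}^{(1)}.
\]
Thus $A_0=1$ and $A_{j+1}=(A_j\otimes1)U_j$, which also defines $A_r$. Define
$A_j',B_j',U_j'$ in the same way from the $\tilde b_l$. Since $t^j$ and $t^r$
have the same first $j$ coordinates, \eqref{vertex} gives
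\[
F_j:=\tilde f(v_j+it^j)=\la P(A_jB_j),A_j'\rho_jB_j'\ra .
\]
Now insert two more copies of the $(j+1)$-st index set, by putting
\[
W_j=(A_j\otimes1)\,U_jU_j^*\,(B_j\otimes1),\qquad
W_j'=(A_j'\otimes1)\,U_j'\rho_{j+1}U_j'^*\,(B_j'\otimes1).
\]

\begin{lemma}\label{insert}
There is $0\le j<r$ with $|\la PW_j,W_j'\ra|\ge1/4$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lines} and \ref{fejer}, and since $|\tilde f(v_r+it^r)|\le2C$,
we have $\prod_{j<r}|F_j|\ge2^{-r}/(4C)$. As $r\ge400C^2$, the
arithmetic--geometric mean inequality gives
\begin{equation}\label{avg}
\frac1r\sum_{j<r}|F_j|\ge\frac12(4C)^{-1/r}\ge0.49 .
\end{equation}

Let $\rho_j'$ be the partial trace of $U_j'\rho_{j+1}U_j'^*$ over the
$(j+1)$-st index set. It is the conjugate of
$\sum\tilde b_{j+1}\tilde b_{j+1}^*$ by an imaginary power of $\rho_j$. The
chain is full, so $\|\rho_j-\rho_j'\|_1\le2\eta$. Hence
\begin{equation}\label{trace}
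|\la P(A_jB_j)\otimes1,W_j'\ra-F_j|\le2C\eta .
\end{equation}
For the same reason, $\omega_j=A_j'\rho_jA_j'^*$ is within $2\eta$ in $L_1$ of
the partial trace of $\omega_{j+1}$. So it is within $2r\eta$ of the
corresponding partial trace of $\omega_r$.

Put $X_j=A_jB_j\otimes1-W_j=(A_j\otimes1)(1-U_jU_j^*)(B_j\otimes1)$. Then
\[
X_jX_j^*\le A_jA_j^*\otimes1-A_{j+1}A_{j+1}^* .
\]
Tensor with the identity on the remaining index sets and sum over $j$. The
right side telescopes, so the row $[X_0\otimes1,\dots,X_{r-1}]$ is a
contraction. Therefore $Q_j=(PX_j)(PX_j)^*$ satisfies
$\sum_jQ_j\otimes1\le C^2$.

Since $W_j'$ is $A_{j+1}'\rho_{j+1}$ times a contraction, Cauchy--Schwarz gives
\[
|\la PX_j,W_j'\ra|^2\le(1+\eta)\,\tau(\omega_{j+1}Q_j)
\le(1+\eta)\big(\tau(\omega_r(Q_j\otimes1))+2r\eta C^2\big).
\]
Summing over $j$, we get
\[
\sum_{j<r}|\la PX_j,W_j'\ra|^2\le(1+\eta)(1+\eta+2r^2\eta)C^2\le4C^2.
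\]
So the mean of $|\la PX_j,W_j'\ra|$ is at most $2C/\sqrt r\le0.1$. With
\eqref{avg} and \eqref{trace}, the mean of $|\la PW_j,W_j'\ra|$ is at least
$0.39-2C\eta>1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grow}]
Take $j$ from Lemma \ref{insert}. Read as an array of length $r+2$, the matrix
$W_j$ is the product of the Markov steps
\[
\tilde x_1,\dots,\tilde x_{j+1},\ \tilde x_{j+1}^*,\ \tilde x_{j+1},\dots,\tilde x_r,
\]
evaluated at a point with real part $v_{j+1}\in\R^{r+2}$. The matrix $W_j'$ is
the array \eqref{vertex} at the same point, for the chain
$\tilde b_1,\dots,\tilde b_{j+1},\tilde b_{j+1}^*,\tilde b_{j+1},\dots,\tilde b_r$.

Expand $\la PW_j,W_j'\ra$ by \eqref{label}, over the labels $|n|\le D$ and the
homogeneous components. There are $((2D+1)K^2)^{r+2}$ terms, each with
coefficient $K^{-(r+2)}$. By \eqref{homog}, the imaginary parts only contribute
scalars of modulus one. Choosing a largest term, we obtain homogeneous Markov
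steps $\hat x_1,\dots,\hat x_{r+2}$ of degrees $k_l$, and a chain of
homogeneous steps of degrees $k_l'$, such that
\[
|k_l|\le D+K,\qquad|k_l-k_l'|<K,\qquad
|\la Pw,\hat y\ra|\ge\tfrac14\big((2D+1)K\big)^{-(r+2)}.
\]
Here $w=\hat x_1[1]\cdots\hat x_{j+1}[1]\hat x_{j+2}[0]\cdots\hat x_{r+2}[0]$,
and $\hat y=\hat Y(v_{j+1})$ belongs to the new chain.

Let $\hat h\in\R^{r+2}$ be $h$ with its $(j+1)$-st entry tripled. Each
$\hat x_l$ is a component of the corresponding $x_m$ or $x_m^*$. Since
$q^{D+K}\le\Delta$, Lemma \ref{factor} and \eqref{homog} give
$g(\hat x_l[1/2])\le\Delta e^{-\hat h_l}$. Put $\ell=\log\Delta$ for this
$\Delta$.

For $s\in\R^{r+2}$ let $\mu(s)=q^{k\cdot(v_{j+1}-s)/2}$, and put
$\mu_l=\mu(v_l)$. By homogeneity,
\[
w=\mu(s)\,\hat x_1[s_1]\cdots\hat x_{r+2}[s_{r+2}],\qquad
\hat y=q^{-k'\cdot(v_{j+1}-s)/2}\,\hat Y(s).
\]
Taking $s=v_l$ gives $|w|_l\le\mu_l$ and
$|\hat y|_l^*\le2q^{(r+2)K/2}/\mu_l$. Now merge the index sets numbered
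$l+1,\dots,m$ into one, and take $s=(v_l+v_m)/2$. By \eqref{prod}, the
$g$-norm of $w$ at the merged index is at most
\[
\sqrt{\mu_l\mu_m}\,\exp\Big(-\sum_{l<n\le m}(\hat h_n-\ell)\Big).
\]

Thus, after any merging to length $r$, Lemma \ref{weights} applies to $Pw/C$
and $\hat y/(2q^{(r+2)K/2})$. The resulting tuple is $\delta'$-admissible for
$P(M)$, with
\[
\delta'=c\,(\log(1/\delta))^{-(r+2)}
\]
and $c>0$ depending only on $C$. For $\delta$ below some $\delta_0(C)$, we have
$\delta'\ge\delta$.
\end{proof}

\section{Cb-bases, nuclearity and injectivity}

Let $\mathcal P_C$ be the class of ranges of finite-rank projections of cb-norm
at most $C$ on $C^*$-algebras.

\begin{theorem}\label{inj}
Let $\mathcal M$ be a von Neumann algebra and $C\ge1$. Suppose that for every
finite-dimensional $E\subset\mathcal M$, the inclusion of $E$ is a
point-weak$^*$ limit of compositions $E\xrightarrow{u}Z\xrightarrow{v}\mathcal M$
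with $Z\in\mathcal P_C$ and $\|u\|_{cb},\|v\|_{cb}\le C$. Then $\mathcal M$ is
injective.
\end{theorem}

We use two results of Haagerup.
\begin{enumerate}
\item[(H1)] \cite[Lemma 2.2]{Ha} If a finite von Neumann algebra is not
injective, it contains unitaries $u_1,\dots,u_m$ and a nonzero central
projection $p$ with $\|\sum pu_a\otimes\overline{pu_a}\|_{\min}<m$.
\item[(H2)] \cite[Section 2]{HJX} Let $\mathcal N$ have a faithful normal
state, and let $\mathcal R=\mathcal N\rtimes\Z[1/2]$ be the crossed product by
its modular group. There is a normal conditional expectation
$\mathcal E\colon\mathcal R\to\mathcal N$. There is also an increasing sequence
of von Neumann subalgebras $\mathcal R_n$ with faithful normal tracial states,
and normal conditional expectations
$\mathcal E_n\colon\mathcal R\to\mathcal R_n$ converging point-weak$^*$ to the
identity.
\end{enumerate}

\begin{lemma}\label{reduce}
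For $Z\in\mathcal P_C$ there are a von Neumann algebra $M$ with a faithful
normal tracial state, a complete contraction $\iota\colon Z\to M$, and a normal
map $\pi\colon M\to Z$, such that $\pi\iota=\mathrm{id}_Z$ and
$\|\pi\|_{cb}\le2C$.
\end{lemma}

\begin{proof}
Let $Q\colon B\to Z$ be the given projection. The map $Q^{**}$ is determined by
finitely many normal functionals. So there is a $\sigma$-finite projection
$e\in B^{**}$ with $Q^{**}(x)=Q^{**}(exe)$ for all $x$. Apply (H2) to
$\mathcal N=eB^{**}e$. Put $\iota_n(x)=\mathcal E_n(exe)$ and
$\pi_n=Q^{**}\mathcal E|_{\mathcal R_n}$. Then
$\pi_n\iota_n\to\mathrm{id}_Z$, and the convergence is in cb-norm because
$\dim Z<\infty$. For large $n$ take $M=\mathcal R_n$, $\iota=\iota_n$ and
$\pi=(\pi_n\iota_n)^{-1}\pi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Suppose that $\mathcal M$ is not injective. Injectivity passes to increasing
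limits, so some $\sigma$-finite corner $\mathcal N$ of $\mathcal M$ is not
injective. In (H2), the algebra $\mathcal R$ is then not injective, and so
neither is some $\mathcal R_n$.

Since $\Z[1/2]$ is amenable, the identity of $\mathcal R$ is a point-weak$^*$
limit of compositions $\mathcal R\to M_k(\mathcal N)\to\mathcal R$ of normal
unital completely positive maps. The first is compression to a F{\o}lner set
$F$, and the second is
$[x_{st}]\mapsto|F|^{-1}\sum\lambda(s)x_{st}\lambda(t)^*$ (compare
\cite[Section 4.2]{BO}). Hence the identity of $\mathcal R_n$ is a
point-weak$^*$ limit of compositions $\psi\varphi$ of normal complete
contractions $\varphi\colon\mathcal R_n\to M_k(\mathcal M)$ and
$\psi\colon M_k(\mathcal M)\to\mathcal R_n$.

Take $r$ and $h^\circ$ from Theorem \ref{tech} for the constants $2C$ and
$\delta=1/(4C^3)$. By (H1), the step $(m^{-1/2}pu_a)_a$ over $\mathcal R_n$ has
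$\row=\col=1$ and $g<1$. Let $\alpha$ be a power of it, regarded as a single
step, with $g(\alpha)\le e^{-h^\circ}$. Let $z=\alpha\cdots\alpha$ have $r$
factors, and put $y=z/\tau(p)$. Then \eqref{adm} holds with all
$h_j=h^\circ$, and $\la z,y\ra=1$.

Choose $\varphi,\psi$ with $|\la\psi\varphi z,y\ra|>1/2$. Apply the hypothesis
to the span $E$ of the matrix entries of $\varphi z$. We obtain $u,v,Z$ with
$|\la\psi vu\varphi z,y\ra|>1/2$. Take $M,\iota,\pi$ from Lemma \ref{reduce}.
Then $P=\iota\pi$ is a normal finite-rank projection with $\|P\|_{cb}\le2C$.

The array $z_1=C^{-1}\iota u\varphi z$ is over $P(M)$. The normal functional
$x\mapsto(2C^2)^{-1}\la\psi v\pi x,y\ra$ is given by an array $y_1$ over
$L_1(M)$. The pair $z_1,y_1$ satisfies \eqref{adm} with all $h_j=h^\circ$, and
$|\la z_1,y_1\ra|\ge1/(4C^3)$. This contradicts Theorem \ref{tech}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
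Clearly (i) implies (ii) and (iii), and (iv) implies (i) by \cite{JNRX}.
Assume (ii) or (iii). In both cases there are a $C^*$-algebra $B$ and
completely bounded maps $S\colon A\to B$ and $T\colon B\to A$ with
$TS=\mathrm{id}_A$. There are also finite-rank projections $P_\gamma$ on $B$,
bounded in cb-norm, which converge pointwise to the identity.

In particular $A$ has the CBAP, so it is exact \cite[Section 12.4]{BO}. By
Kirchberg's theorem it is then locally reflexive (see \cite{BO,ER2}). That is,
the inclusion of each finite-dimensional $E\subset A^{**}$ is a point-weak$^*$
limit of complete contractions $\phi\colon E\to A$. The maps
$u=P_\gamma S\phi$ and $v=T|_{P_\gamma(B)}$ verify the hypothesis of Theorem
\ref{inj} for $A^{**}$. So $A^{**}$ is injective, and $A$ is nuclear by the
theorem of Connes and Choi--Effros \cite[Section 9.3]{BO}.
\end{proof}

\begin{corollary}\label{predual}
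If the predual of a von Neumann algebra $\mathcal M$ has a cb-basis, then
$\mathcal M$ is injective.
\end{corollary}

\begin{proof}
The adjoints of the basis projections are finite-rank projections on
$\mathcal M$. They are bounded in cb-norm and converge point-weak$^*$ to the
identity, so Theorem \ref{inj} applies.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a countable discrete group. Then $C_r^*(\Gamma)$ has a cb-basis
if and only if $\Gamma$ is amenable. If $\Gamma$ is weakly amenable but not
amenable, for example $\Gamma=\F_2$, then $C_r^*(\Gamma)$ and the Fourier
algebra $A(\Gamma)$ have cb-frames, but neither has a cb-basis.
\end{corollary}

\begin{proof}
Amenability of $\Gamma$ is equivalent to nuclearity of $C_r^*(\Gamma)$, and
also to injectivity of $VN(\Gamma)=A(\Gamma)^*$ (see \cite{BO}). Apply Theorem
\ref{main} and Corollary \ref{predual}. The cb-frames are given by \cite{LR}.
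\end{proof}

\begin{remark}
Liu and Ruan \cite{LR} embed each operator space with a cb-frame, completely
complementably, in an operator space with a cb-basis. By Theorem \ref{main},
the larger space cannot be a $C^*$-algebra when the given space is a
non-nuclear $C^*$-algebra. Together with \cite{JR}, our results also show that
the existence of cb-bases for the free group stops exactly at the endpoints:
$L_p(VN(\F_2))$ has one for $1<p<\infty$, while $A(\F_2)$ and $C_r^*(\F_2)$ do
not. The proof uses complete boundedness throughout, and it does not decide
whether $C_r^*(\F_2)$ has an ordinary Schauder basis.
\end{remark}

\end{document}
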